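\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline\Omega}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The quantitative $L^1$ Poincar\'e inequality]{A short proof of the quantitative \\ $L^1$ Poincar\'e inequality in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur and Fragal\`a proved that, on a convex set $\Om\subset\R^N$ with a power-concave weight, the Acosta--Dur\'an lower bound for the inverse Poincar\'e constant in $W^{1,1}$ can be improved by a term quadratic in the second John semi-axis. We give a short proof of this theorem, which works directly in every dimension and yields an explicit constant. The main step is a Poincar\'e inequality whose remainder involves the squared distance from a straight line. We also show by examples that the two planar inequalities with sharp constants stated in the same paper do not hold.
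\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the quantitative form of the $L^1$ Poincar\'e inequality on convex sets. Given an open bounded convex set $\Om\subset\R^N$ of diameter $D_\Om$ and a positive weight $\phi$, let
\[
\sigma_1(\Om,\phi):=\inf\Big\{\frac{\int_\Om|\nabla u|\phi}{\int_\Om|u|\phi}\ :\ u\in W^{1,1}_\phi(\Om)\setminus\{0\},\ \int_\Om u\phi=0\Big\},
\]
and write $\sigma_1(\Om):=\sigma_1(\Om,1)$. Acosta and Dur\'an \cite{AD} obtained the optimal bound
\begin{equation}\label{f:AD}
\sigma_1(\Om)\ge \frac 2{D_\Om},
\end{equation}
which is the $L^1$ counterpart of the Payne--Weinberger inequality \cite{PW}.

Both inequalities become equalities only in the limit, along sets collapsing to a segment, so one expects a remainder which measures flatness. In $L^2$ such a remainder was found by Amato, Bucur and Fragal\`a \cite{ABF1} and, in the plane, by Wang and Xu \cite{WX}. The case of $L^p$ with $1<p<\infty$ is treated in \cite{ABF2}. The case $p=1$ is the following theorem of Bucur and Fragal\`a \cite[Theorem 1]{BF}, where the constant is an unspecified $C_0(N,m)>0$. Recall that $\phi$ is called $(\frac1m)$-concave if $\phi^{1/m}$ is concave.

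\begin{theorem}\label{t:main}
Let $N\ge2$ and $m\ge1$. Let $\Om\subset\R^N$ be an open bounded convex set, and let $a_1\ge\dots\ge a_N$ be the semi-axes of its John ellipsoid, or of any other ellipsoid contained in $\oOm$. Then, for every $(\frac1m)$-concave weight $\phi:\Om\to(0,+\infty)$,
\begin{equation}\label{f:main}
\sigma_1(\Om,\phi)\ge\frac2{D_\Om}+C_0\,\frac{a_2^2}{D_\Om^3},\qquad C_0:=\frac{1}{2^{17}N^2(N+m)^2}.
\end{equation}
\end{theorem}

Thin rectangles show that the exponent of $a_2$ is optimal. We have not tried to optimize $C_0$.

The proof in \cite{BF}, which is the only one we know, follows the scheme of \cite{ABF1,ABF2}. One reduces to thin planar sets, partitions them into convex cells, and controls the mutual position of the cells through a tree of cases. This requires a lower bound for the area of the cells, obtained from an optimal set in a weighted isoperimetric problem, and a one-dimensional estimate which rests on a compactness argument.

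Our proof needs none of these steps. We deduce Theorem~\ref{t:main} from the next inequality, in which $d_L$ denotes the distance from a straight line $L$, and $C^1(\oOm)$ is the space of restrictions to $\oOm$ of functions in $C^1(\R^N)$.

\begin{theorem}\label{t:line}
Let $N\ge2$, let $\Om\subset\R^N$ be an open convex set with $D_\Om=1$, and let $\phi:\Om\to(0,+\infty)$ be log-concave. For every $u\in C^1(\oOm)$ with $\int_\Om u\phi=0$ there is a straight line $L$ such that
\begin{equation}\label{f:line}
\int_\Om|\nabla u|\phi\ \ge\ 2\int_\Om|u|\phi+\frac1{240N^2}\int_\Om d_L^2\,|u|\phi .
\end{equation}
\end{theorem}

The idea is to split the weight before reducing to segments. We extract from $\phi$ a fixed portion which is uniformly log-concave in $N-1$ directions, and with respect to which $u$ still has zero mean. For this portion, a segment improves on the constant $2$ unless it is both long and almost parallel to the remaining direction. All such segments lie close to a single line $L$. Hence each segment can be estimated on its own, and no two of them have to be compared.

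\begin{remark}
Several ingredients come from earlier work.

(i) The reduction to segments goes back to \cite{PW}. We use the localization lemma of \cite{LS,KLS}, in the variational form due to Fradelizi and Gu\'edon \cite{FG}.

(ii) Gaining log-concavity by multiplying a measure by affine functions is the principle of Eldan's stochastic localization \cite{E}. The device of restricting the slopes so as to preserve the mean of a given function also appears there in later variants, see \cite{EKZ} and \cite[Section 4.2]{KV}. Our Lemma~\ref{l:split} is a deterministic version with $N-1$ steps.

(iii) Extra log-concavity of one-dimensional weights is also a source of the remainder in \cite{ABF1,ABF2,BF}, where it comes from the profile of the cells. Lemma~\ref{l:1d} below is an elementary estimate of this kind, whose first step is taken from \cite{AD}. For sharp isoperimetric bounds in terms of curvature and diameter, see \cite{M}.
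\end{remark}

Two further inequalities are stated in \cite[Theorems 3 and 4]{BF} for planar convex sets with $D_\Om=1$ (we refer to the arXiv version). The first is $\sigma_1(\Om)\ge\frac8\pi$ for sets of constant width. The second is $\sigma_1(\Om)>2+\frac43\rho_\Om^2$, where $\rho_\Om$ is the inradius. They are independent of Theorem~\ref{t:main}, and they cannot be proved as stated:

\begin{proposition}\label{p:planar}
\begin{itemize}
\item[(i)] There is an open convex set $\Om\subset\R^2$ of constant width $1$ such that $\sigma_1(\Om)<\frac8\pi$.
\item[(ii)] There is an open convex set $\Om\subset\R^2$ with $D_\Om=1$ such that $\sigma_1(\Om)<2+\frac43\rho_\Om^2$.
\end{itemize}
\end{proposition}

On the other hand, Theorem~\ref{t:main} applied with an inscribed disc gives $\sigma_1(\Om)\ge 2+c\rho_\Om^2$ for an absolute constant $c>0$. The best such constant is therefore positive and strictly less than $\frac43$. We do not determine it.

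\smallskip
Section~\ref{sec:1d} contains the localization lemma and the one-dimensional estimate. Theorem~\ref{t:line} is proved in Section~\ref{sec:line}, and Theorem~\ref{t:main} in Section~\ref{sec:main}. Section~\ref{sec:planar}, which is independent of the others, contains the two examples. The short proof of the localization lemma is recalled in the Appendix.

\section{Log-concave measures on segments}\label{sec:1d}

We call a probability measure on $\R^N$ \emph{log-concave} if it is a Dirac mass, or if it has a log-concave density with respect to the Lebesgue measure on the affine hull of its support. The classical localization lemma can be stated as follows.

\begin{proposition}[\cite{LS,KLS,FG}]\label{p:loc}
Let $K\subset\R^N$ be compact and convex, and let $g,h\in C(K)$. Assume that the implication
\[
\int h\,d\nu=0\quad\Longrightarrow\quad\int g\,d\nu\ge0
\]
holds for every log-concave probability measure $\nu$ whose support is a point or a segment in $K$. Then it holds for every log-concave probability measure on $K$.
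\end{proposition}

On segments we shall use the following estimate.

\begin{lemma}\label{l:1d}
Let $\kappa\ge0$, and let $\rho=e^{-V}$, where $V(t)-\frac\kappa2t^2$ is finite and convex on $(0,\ell)$. If $f\in C^1([0,\ell])$ and $\int_0^\ell f\rho=0$, then
\[
\int_0^\ell|f'|\rho\ \ge\ \Big(\frac4{\ell^2}+\frac\kappa4\Big)^{1/2}\int_0^\ell|f|\rho .
\]
\end{lemma}

\begin{proof}
We may assume that $V$ is Lipschitz: otherwise we work on $(\e,\ell-\e)$, subtract from $f$ its weighted mean there, and let $\e\to0$. Normalize $\int_0^\ell\rho=1$ and set $F(t):=\int_0^t\rho$. By the zero mean condition and Fubini's theorem,
\[
\int_0^\ell|f|\rho\le\int_0^\ell\!\!\int_0^\ell|f(t)-f(s)|\rho(t)\rho(s)\,ds\,dt\le2\int_0^\ell|f'|\,F(1-F).
\]
So it is enough to show that, for each $x\in(0,\ell)$,
\begin{equation}\label{f:Q}
Q:=\frac{\rho(x)}{F(x)(1-F(x))}\ge\Big(\frac{16}{\ell^2}+\kappa\Big)^{1/2}.
\end{equation}
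Let $\psi:=F/F(x)$ on $[0,x]$ and $\psi:=(1-F)/(1-F(x))$ on $[x,\ell]$. This function increases from $0$ to $1$ and then decreases to $0$. It satisfies $\psi''=-V'\psi'$ a.e.\ on each of the two intervals, and $\psi'(x^-)-\psi'(x^+)=Q$. Integrating by parts on each interval, we get
\[
Q=\int_0^\ell(\psi')^2-\int_0^\ell V'\psi\psi' .
\]
Since $V'(t)-\kappa t$ is nondecreasing, there is $c\in\R$ such that $(V'-\kappa t-c)\psi\psi'\le0$ a.e. As $\int_0^\ell\psi\psi'=0$ and $\int_0^\ell t\psi\psi'=-\frac12\int_0^\ell\psi^2$, it follows that
\[
Q\ge A+\frac\kappa2B,\qquad\text{where }A:=\int_0^\ell(\psi')^2,\quad B:=\int_0^\ell\psi^2 .
\]
By the Cauchy--Schwarz inequality, $\ell A\ge(\int|\psi'|)^2=4$ and $AB\ge(\int|\psi\psi'|)^2=1$. Hence $Q^2\ge A^2+\kappa AB\ge16/\ell^2+\kappa$, which is \eqref{f:Q}.
\end{proof}

Let $D_\Om=1$. Take $g=|\nabla u|-2|u|$ and $h=u$ in Proposition~\ref{p:loc}. Its assumption is trivial for Dirac masses, and on segments it follows from Lemma~\ref{l:1d} with $\kappa=0$. Thus we recover the weighted form of \eqref{f:AD}: for every log-concave $\varphi:\Om\to(0,+\infty)$ and every $u\in C^1(\oOm)$,
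\begin{equation}\label{f:ADw}
\int_\Om u\varphi=0\quad\Longrightarrow\quad\int_\Om|\nabla u|\varphi\ge2\int_\Om|u|\varphi .
\end{equation}

\section{Proof of Theorem \ref{t:line}}\label{sec:line}

Throughout this section $\Om$, $\phi$ and $u$ are as in Theorem~\ref{t:line}. We first split the weight, and this singles out a direction $\theta_N$. We then choose the line $L$ parallel to $\theta_N$, and conclude by localization.

\subsection{Splitting the weight}

\begin{lemma}\label{l:split}
There are an orthonormal basis $\theta_1,\dots,\theta_N$ of $\R^N$ and polynomials $w,r_1,\dots,r_{N-1}$, positive and log-concave on $\Om$, such that:
\begin{itemize}
\item[(i)] $w+r_1+\dots+r_{N-1}=1$, and $w\ge\frac13$ on $\oOm$;
\item[(ii)] $\int_\Om uw\phi=0$, and $\int_\Om ur_k\phi=0$ for every $k$;
\item[(iii)] on $\oOm$, for every unit vector $\xi$,
\[
\partial^2_{\xi\xi}(-\log w)\ge\frac{1-(\xi\cdot\theta_N)^2}{N^2}.
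\]
\end{itemize}
\end{lemma}

\begin{proof}
Set $w_0:=1$. Let $1\le k\le N-1$, and suppose that $\theta_1,\dots,\theta_{k-1}$ and $w_{k-1}$ have been defined, with $\int_\Om uw_{k-1}\phi=0$. Choose a unit vector $\theta_k$ orthogonal to the $k$ vectors
\[
\theta_1,\ \dots,\ \theta_{k-1},\qquad\int_\Om x\,u\,w_{k-1}\,\phi\,dx,
\]
and put
\[
y_k(x):=\theta_k\cdot x-\min_{z\in\oOm}\theta_k\cdot z,\qquad r_k:=\frac{y_k}N\,w_{k-1},\qquad w_k:=w_{k-1}-r_k .
\]
By the choice of $\theta_k$ we have $\int_\Om ur_k\phi=0$, and hence also $\int_\Om uw_k\phi=0$. Finally, complete the basis with $\theta_N$, and set
\[
w:=w_{N-1}=\prod_{k=1}^{N-1}\Big(1-\frac{y_k}N\Big).
\]
Since $0<y_k<1$ in $\Om$, the functions $w$ and $r_k$ are products of positive affine functions, so they are log-concave. Their sum is $1$, and $w\ge(1-\frac1N)^{N-1}\ge\frac13$. Moreover,
\[
\partial^2_{\xi\xi}(-\log w)=\sum_{k=1}^{N-1}\frac{(\xi\cdot\theta_k)^2}{(N-y_k)^2}\ge\frac{1-(\xi\cdot\theta_N)^2}{N^2}.\qedhere
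\]
\end{proof}

\subsection{Choice of the line}

Let $q$ be a maximum point of $x\mapsto x\cdot\theta_N$ on $\oOm$, and set
\[
L:=q+\R\theta_N .
\]

\begin{lemma}\label{l:geo}
If $S=[p_0,p_1]\subset\oOm$ and $\tau:=|(p_1-p_0)\cdot\theta_N|$, then $d_L^2\le4(1-\tau^2)$ on $S$.
\end{lemma}

\begin{proof}
Label the endpoints so that $(p_1-p_0)\cdot\theta_N=\tau$, and let $P$ be the orthogonal projection onto $\theta_N^\perp$. The vectors $p_1-p_0$ and $q-p_0$ have length at most $1$, and their components along $\theta_N$ are at least $\tau$. So their projections have length at most $\sqrt{1-\tau^2}$. For $x\in S$ this gives
\[
d_L(x)=|P(x-q)|\le|P(p_1-p_0)|+|P(q-p_0)|\le2\sqrt{1-\tau^2}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:line}}

We apply Proposition~\ref{p:loc} on $\oOm$, with
\[
g:=\Big[|\nabla u|-\Big(2+\frac{d_L^2}{80N^2}\Big)|u|\Big]w,\qquad h:=uw .
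\]
Let us check its assumption. If $\nu$ is the Dirac mass at $x$ and $h(x)=0$, then $u(x)=0$, so that $g(x)\ge0$.

Let now $\nu$ be log-concave with $\int h\,d\nu=0$, and let its support be a segment $S$ of length $\ell\in(0,1]$. Define $\tau$ as in Lemma~\ref{l:geo}. By Lemma~\ref{l:split} (iii), the density of $w\nu$ with respect to arc length satisfies the assumption of Lemma~\ref{l:1d} with
\[
\kappa=\frac{1-\tau^2/\ell^2}{N^2}\ge\frac{\ell^2-\tau^2}{N^2}.
\]
Set $d:=\max_Sd_L$, and note that $d\le1$. Using $\ell^{-2}\ge1+(1-\ell^2)$ and then Lemma~\ref{l:geo}, we find
\[
\frac4{\ell^2}+\frac\kappa4\ \ge\ 4+\frac{(1-\ell^2)+(\ell^2-\tau^2)}{4N^2}\ \ge\ 4+\frac{d^2}{16N^2}\ \ge\ \Big(2+\frac{d^2}{80N^2}\Big)^2 .
\]
Therefore Lemma~\ref{l:1d}, applied to the restriction of $u$ to $S$, gives $\int g\,d\nu\ge0$.

Since $\int_\Om h\phi=0$ by Lemma~\ref{l:split} (ii), Proposition~\ref{p:loc} yields $\int_\Om g\phi\ge0$, that is,
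\[
\int_\Om|\nabla u|\,w\phi\ \ge\ 2\int_\Om|u|\,w\phi+\frac1{80N^2}\int_\Om d_L^2\,|u|\,w\phi .
\]
For the other pieces, \eqref{f:ADw} with $\varphi=r_k\phi$ gives
\[
\int_\Om|\nabla u|\,r_k\phi\ \ge\ 2\int_\Om|u|\,r_k\phi,\qquad k=1,\dots,N-1 .
\]
Adding these $N$ inequalities and using Lemma~\ref{l:split} (i), we obtain \eqref{f:line}. \qed

\section{Proof of Theorem \ref{t:main}}\label{sec:main}

By scaling, we assume that $D_\Om=1$. It remains to see that a function with a small gradient cannot concentrate near a line. This is the only place where power-concavity is used.

\begin{lemma}\label{l:spread}
Let $s:=\frac1{8(N+m)}$. For every straight line $L$ and every $u\in C^1(\oOm)$,
\begin{equation}\label{f:spread}
\int_\Om|u|\phi\ \le\ 4s\int_\Om|\nabla u|\phi+\frac4{s^2a_2^2}\int_\Om d_L^2\,|u|\phi .
\end{equation}
\end{lemma}

\begin{proof}
The plane spanned by the two longest axes of the ellipsoid contains a unit vector $\theta$ orthogonal to $L$. If $z$ is the centre of the ellipsoid, the points $z_\pm:=z\pm a_2\theta$ belong to $\oOm$. For $0\le t\le s$, the homotheties $T^\pm_tx:=(1-t)x+tz_\pm$ map $\Om$ into itself. By concavity of $\phi^{1/m}$, we have $\phi(T_t^\pm x)\ge(1-t)^m\phi(x)$. Hence a change of variables gives, for every continuous $G\ge0$,
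\begin{equation}\label{f:homo}
\int_\Om G(T_t^\pm x)\,\phi(x)\,dx\le(1-t)^{-N-m}\int_\Om G\phi\le2\int_\Om G\phi .
\end{equation}
For each $x\in\Om$ we have $T_s^+x-T_s^-x=2sa_2\theta$. So at least one of the two points $T_s^\pm x$ is at distance at least $sa_2$ from $L$. Joining $x$ to that point, and recalling that $|z_\pm-x|\le1$, we get
\[
|u(x)|\le\sum_\pm\Big[\int_0^s|\nabla u|(T_t^\pm x)\,dt+\frac{(d_L^2\,|u|)(T_s^\pm x)}{s^2a_2^2}\Big].
\]
We multiply by $\phi(x)$, integrate over $\Om$, and apply \eqref{f:homo}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{t:main}]
Let first $u\in C^1(\oOm)$, with $\int_\Om u\phi=0$ and $\int_\Om|u|\phi=1$. We claim that
\[
\int_\Om|\nabla u|\phi\ge2+C_0a_2^2 .
\]
Since $C_0a_2^2\le1$, we may assume that $\int_\Om|\nabla u|\phi\le3$. The weight $\phi$ is log-concave, so Theorem~\ref{t:line} provides a line $L$. As $s\le\frac1{24}$, inequality \eqref{f:spread} gives
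\[
\int_\Om d_L^2\,|u|\phi\ge\frac{s^2a_2^2}8=\frac{a_2^2}{512(N+m)^2}.
\]
The claim now follows from \eqref{f:line}, because $240\cdot512<2^{17}$.

Let finally $u\in W^{1,1}_\phi(\Om)$, with $\int_\Om u\phi=0$. Assume that $0\in\Om$, and take $\lambda\in(0,1)$. In a neighbourhood of $\lambda\oOm$ the weight lies between two positive constants, so the mollifications of $u$ converge to $u$ in $W^{1,1}(\lambda\Om)$. Applying the rescaled claim on $\lambda\Om$ to these functions minus their weighted means, we obtain
\[
\int_{\lambda\Om}|\nabla u|\phi\ge\frac{2+C_0a_2^2}\lambda\int_{\lambda\Om}|u-c_\lambda|\phi,
\]
where $c_\lambda$ is the weighted mean of $u$ on $\lambda\Om$. As $\lambda\to1$ we have $c_\lambda\to0$, and \eqref{f:main} follows.
\end{proof}

\section{Proof of Proposition \ref{p:planar}}\label{sec:planar}

We use coordinates $(x,y)$ in the plane. Suppose that the axis $\{x=0\}$ meets $\Om$ in a chord of length $\ell$, and let $A_\pm:=|\Om\cap\{\pm x>0\}|>0$. Testing with Lipschitz functions of $x$ which approximate the step function equal to $\pm1/A_\pm$ on $\{\pm x>0\}$, we get
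\begin{equation}\label{f:chord}
\sigma_1(\Om)\le\frac\ell2\Big(\frac1{A_+}+\frac1{A_-}\Big)=\frac{2\ell}{|\Om|(1-\delta^2)},\qquad\delta:=\frac{A_+-A_-}{|\Om|}.
\end{equation}

\smallskip
(i) For $0<\e<\frac1{16}$, let $H(t):=\frac12+\e\cos3t$. Since $H+H''>0$ and $H(t)+H(t+\pi)=1$, this is the support function of a convex set $\Om$ of constant width $1$. It is symmetric about the $x$-axis, and
\[
|\Om|=\frac12\int_0^{2\pi}\big(H^2-(H')^2\big)=\frac\pi4(1-16\e^2).
\]
The supporting line with normal angle $t=\frac\pi2-6\e$ shows that
\[
\ell\le\frac{2H(t)}{\sin t}=\frac{1-2\e\sin18\e}{\cos6\e}=1-18\e^2+O(\e^4).
\]
The boundary point with normal angle $t$ has modulus $(H^2+(H')^2)^{1/2}=H+O(\e^2)$ and polar angle $t+O(\e)$. Thus the radial function of $\Om$ is $H+O(\e^2)$. Integrating in polar coordinates, we find $A_\pm=\frac\pi8\mp\frac\e3+O(\e^2)$, so that $\delta=-\frac{8\e}{3\pi}+O(\e^2)$. By \eqref{f:chord},
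\[
\sigma_1(\Om)\le\frac8\pi\Big[1-\Big(2-\frac{64}{9\pi^2}\Big)\e^2+O(\e^3)\Big].
\]
Since $64<9\pi^2$, this is less than $\frac8\pi$ for small $\e$.

\smallskip
(ii) We slightly tilt the sides of a truncated disc. This raises the inradius to first order in the slope, but changes the right-hand side of \eqref{f:chord} only to second order. For small $r>0$, let
\[
\Om:=\big\{(x,y)\ :\ x^2+y^2<\tfrac14,\ \ |y|<r+4r^3x\big\}.
\]
Then $D_\Om=1$ and $\ell=2r$. Without the tilt, each half would have area
\[
A_0=\int_0^r\sqrt{1-4y^2}\,dy=r\Big(1-\frac23r^2-\frac25r^4+O(r^6)\Big).
\]
The tilt adds two thin regions on the right and removes two on the left. At heights $r+O(r^3)$, the circle has $|x|=x_r+O(r^4)$, where $x_r:=(\frac14-r^2)^{1/2}$. So each of these regions has area $\int_0^{x_r}4r^3x\,dx+O(r^7)$, and
\[
A_\pm=A_0\pm4r^3x_r^2+O(r^7),\qquad|\Om|=2A_0+O(r^7),\qquad\delta=r^2+O(r^4).
\]
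By \eqref{f:chord},
\[
\sigma_1(\Om)\le\Big(2+\frac43r^2+\frac{76}{45}r^4\Big)(1+r^4)+O(r^6)=2+\frac43r^2+\frac{166}{45}r^4+O(r^6).
\]
On the other hand, the point $(\frac12-2r,0)$ is at distance $2r$ from the circle, and at distance $r+2r^3+O(r^4)$ from the two lines. Hence $\rho_\Om^2\ge r^2+4r^4+O(r^5)$, and
\[
\sigma_1(\Om)-2-\frac43\rho_\Om^2\le-\frac{74}{45}r^4+O(r^5),
\]
which is negative for small $r$. \qed

\section{Appendix}

We prove Proposition~\ref{p:loc} by a variant of the extreme point argument of \cite{FG}. We rely on a classical result of Borell \cite{B1,B2}: a weak limit of log-concave probability measures on $\R^N$ is log-concave.

Let $\mathcal M$ be the set of log-concave probability measures $\nu$ on $K$ such that $\int h\,d\nu=0$. It is weakly compact, and we may assume that it is not empty. Among the minimizers of $\int g\,d\nu$ over $\mathcal M$, choose a measure $\nu$ whose barycentre $b$ has the largest norm. It suffices to show that $\nu$ is supported on a point or a segment.

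If not, the affine hull of its support has dimension at least $2$. Hence there is a unit vector $\theta$ parallel to this hull and orthogonal to $\int x\,h\,d\nu$. Let $y(x):=\e\,\theta\cdot(x-b)$, with $\e>0$ so small that $|y|<1$ on $K$. Then $\int y\,d\nu=\int yh\,d\nu=0$, so both measures $(1\pm y)\nu$ belong to $\mathcal M$. Their average is $\nu$, so both are minimizers. Their barycentres are $b\pm v$, where $v:=\int(x-b)\,y\,d\nu$ is nonzero because $\e\,\theta\cdot v=\int y^2\,d\nu>0$. One of these barycentres has norm larger than $|b|$, a contradiction. \qed

\end{document}
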